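\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\title{Time-slicing approximation of Feynman path integrals on curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the worldline formula of Feynman, Schwinger and DeWitt, which writes the Feynman propagator of a curved spacetime as a sum over paths. The sum is defined in real proper time by oscillatory integrals over broken geodesics. On an arbitrary pseudo-Riemannian manifold these integrals converge strongly whenever the limiting operator is essentially self-adjoint. If light rays escape with bounded frequency shift, the proper-time integrals converge to the resolvent kernel, with all derivatives, at every pair of distinct points not joined by a light ray. This covers null non-trapping asymptotically Minkowski metrics and asymptotically stationary metrics on $\R^n$. If all geodesics escape, the integrals with fixed endpoints converge smoothly to the Schr\"odinger kernel at first order in the mesh. Conjugate points are allowed throughout.
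\end{abstract}

\section{Introduction}
\subsection{Main theorems}

Let $(M,g)$ be a smooth $n$-dimensional pseudo-Riemannian manifold with $n_+$ positive and $n_-$ negative directions. The case of main interest is a spacetime, $n_-=1$. For a smooth $V:M\to\R$ we put
\[
P=-\frac12\Box_g+V+\frac1{12}R,
\]
where $\Box_g=\operatorname{div}\operatorname{grad}$ and $R$ is the scalar curvature. We take $\hbar=1$. If $V=(\kappa/2-1/12)R$, then $2P+m^2$ is the Klein--Gordon operator $-\Box_g+\kappa R+m^2$. Following Feynman \cite{F50}, Schwinger \cite{S51} and DeWitt \cite{DW57,DW65}, physicists write its Feynman propagator as
\begin{equation}\label{worldline}
(P-z)^{-1}(x,y)=i\int_0^\infty dt\,e^{itz}\int_{\gamma(0)=y,\ \gamma(t)=x}e^{iS(\gamma)}\,\mathscr D\gamma ,
\end{equation}
with $z=-m^2/2+i0$ and $S(\gamma)=\int_0^t(\frac12g(\dot\gamma,\dot\gamma)-V(\gamma))\,ds$. This formula is a basic tool of quantum field theory on curved spacetimes \cite{HH76,BP81}, and our aim is to prove it.

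The imaginary-time theory \cite{AD99,BP08} does not apply. The action of an indefinite metric is unbounded in both directions, and a general spacetime has no Riemannian continuation. We therefore use Feynman's time slicing \cite{F48} in real proper time. Its strong convergence on compact Riemannian manifolds was proved by Fukushima \cite{Fu21}, after work of Miyanishi \cite{Mi15} on rank one locally symmetric spaces. See \cite{DMM23} for another construction on compact Lie groups. Convergence of the kernels, which is what \eqref{worldline} asserts, was obtained on Euclidean space by Fujiwara \cite{Fj80} and, for Trotter products with rough potentials, by Nicola and Trapasso \cite{NT20}. We know of no earlier convergence theorem for curved indefinite metrics.

We now define the approximation. Choose an open, fibrewise star-shaped neighborhood of the zero section of $TM$ on which $(y,v)\mapsto(\exp_yv,y)$ is a diffeomorphism. Let $\mathcal N\subset M\times M$ be its image. For $(x,y)=(\exp_yv,y)\in\mathcal N$ set
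\[
\sigma(x,y)=\tfrac12g(v,v),\qquad \bar V(x,y)=\int_0^1V(\exp_yrv)\,dr .
\]
The geodesic running from $y$ to $x$ in time $\tau$ has action $\sigma/\tau-\tau\bar V$. The Morette--Van Vleck determinant is
\[
D(x,y)=|\det g(x)|^{-1/2}\,|\det g(y)|^{-1/2}\,|\det\partial_x\partial_y\sigma(x,y)| .
\]
Given a cutoff $\chi$ supported in $\mathcal N$, and with $c_0=e^{-i\pi(n_+-n_-)/4}$, we define
\[
E(\tau)u(x)=\frac{c_0}{(2\pi\tau)^{n/2}}\int_M\chi\sqrt D\,e^{i(\sigma/\tau-\tau\bar V)}(x,y)\,u(y)\,\vol_g(y).
\]
For a partition $\Delta=(t_1,\dots,t_L)$ of $t=\sum t_j$, with mesh $|\Delta|=\max t_j$, let $\mathcal E(\Delta)=E(t_L)\cdots E(t_1)$. Its kernel is the absolutely convergent integral
\begin{equation}\label{pinned}
K_\Delta(x,y)=\prod_{j=1}^L\frac{c_0}{(2\pi t_j)^{n/2}}\int_{M^{L-1}}e^{iS(\gamma)}\prod_{j=1}^L(\chi\sqrt D)(x_j,x_{j-1})\prod_{j=1}^{L-1}\vol_g(x_j).
\end{equation}
Here $\gamma$ is the broken geodesic through $x_0=y,x_1,\dots,x_L=x$. Its segments may be timelike, null or spacelike.

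The first result needs no hypothesis on the geometry other than essential self-adjointness. We write $P$ also for its closure.

\begin{theo}\label{thmL2}
Suppose that $P$ is essentially self-adjoint on $C_c^\infty(M)$. Given $u\in L^2(M)$ and $T,\varepsilon>0$, there is a compact set $Z\subset M$ with the following property. If $\chi\in C_c^\infty(\mathcal N;[0,1])$ equals $1$ near $\diag(Z)$, then
\[
\|\mathcal E(\Delta)u-e^{-itP}u\|_{L^2}\le\varepsilon
\]
for all partitions $\Delta$ of all $t\in(0,T]$ with sufficiently small mesh.
\end{theo}

\begin{coro}\label{corL2}
Under the same hypothesis, given $u$, $\varepsilon$ and $\operatorname{Im}z>0$, there is a compact set $Z$ such that every $\chi$ as above satisfies
\[
\limsup_{\tau\to+0}\Bigl\|i\tau\sum_{L=0}^\infty e^{iL\tau z}E(\tau)^Lu-(P-z)^{-1}u\Bigr\|_{L^2}\le\varepsilon .
\]
\end{coro}

Essential self-adjointness is known for large classes of static \cite{DS18}, asymptotically Minkowski \cite{Va20,NaT21} and asymptotically static \cite{NaT23} spacetimes.

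For pointwise results we work on $M=\R^n$ and assume
\begin{equation}\label{bdd}
g_{jk},V\in C_b^\infty(\R^n),\qquad \inf|\det g|>0,
\end{equation}
where $C_b^\infty$ means that all derivatives are bounded. Let $p(x,\xi)=\frac12g^{jk}(x)\xi_j\xi_k$. Let $X=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$ be its Hamilton vector field, with flow $\varphi_s$. We denote by $S^k_{\rm hom}$ the real smooth functions on $\{\xi\ne0\}$ which are positively homogeneous of degree $k$ in $\xi$ and have all derivatives bounded on $\{|\xi|=1\}$.

\begin{assA}
\eqref{bdd} holds, and there are $c>0$, $\nu\in S^1_{\rm hom}$ with $\nu\ge c|\xi|$, and $\vartheta\in\jb xS^0_{\rm hom}$, such that
\[
X\nu\le0\quad\text{and}\quad X\vartheta\ge c|\xi|\qquad\text{on }\{|p|\le c|\xi|^2\}.
\]
\end{assA}

\begin{assB}
Assumption A holds, with $X\vartheta\ge c|\xi|$ for all $\xi\neq0$.
\end{assB}

The function $\nu$ limits the blue shift of light rays, and $\vartheta$ forces them to escape. Every Riemannian metric satisfying \eqref{bdd} satisfies Assumption A. The main examples are the following.

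\begin{prop}\label{examples}
Assume \eqref{bdd} and let $\mu>0$.
\begin{enumerate}
\item Let $\partial^\alpha(g-g_0)=O(\jb x^{-\mu-|\alpha|})$ for all $\alpha$, with $g_0$ constant. If every null geodesic tends to infinity in both directions, Assumption A holds. If every nonconstant geodesic does, Assumption B holds.
\item Let $g$ be Lorentzian, with $\sup g_{11}<0$, $\sup g^{11}<0$ and $\partial_{x_1}g=O(\jb{x_1}^{-1-\mu})$. Then Assumption A holds.
\item Let $g=-dx_1^2+a(x_1)^2|dx'|^2$ with $x_1a'(x_1)$ bounded. Then Assumption B holds.
\end{enumerate}
\end{prop}

Under Assumption A the operator $P$ is essentially self-adjoint (Theorem \ref{weighted}), and we can keep the cutoff fixed. We call $\chi\in C_b^\infty(\R^{2n};[0,1])$ \emph{admissible} if it equals $1$ in a uniform neighborhood of the diagonal and vanishes for $|x-y|\ge\delta_0$. The constant $\delta_0>0$ depends only on $g$ and is fixed in Proposition \ref{factor}.

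Fix $f\in C_c^\infty(\R)$ equal to $1$ near $0$. For $T\geq1$ and large $L$, the time-sliced form of the right side of \eqref{worldline} is the strong operator integral
\[
G_{T,L}(z)=i\int_0^\infty f(t/T)\,e^{itz}\,E(t/L)^L\,dt .
\]
The Feynman relation of Duistermaat and H\"ormander \cite{DH72} is
\[
\Gamma=\{(\varphi_s(\zeta),\zeta)\mid \zeta\in T^*\R^n\setminus0,\ \text{and } s=0\ \text{or}\ (s>0\text{ and }p(\zeta)=0)\}.
\]
Our main theorem is the following.

\begin{theo}\label{thmG}
Suppose that Assumption A holds, $\chi$ is admissible and $\operatorname{Im}z>0$. On the open set of pairs $x\ne y$ not joined by a null geodesic, the kernels below are smooth and
\[
(P-z)^{-1}(x,y)=\lim_{T\to\infty}\lim_{L\to\infty}G_{T,L}(z)(x,y)
\]
locally uniformly with all derivatives. More generally, let $A_1,A_2$ be compactly supported pseudodifferential operators of order $0$ with $\WF(A_1)\times\WF(A_2)$ disjoint from $\Gamma$. Then the kernels of $A_1G_{T,L}(z)A_2$ converge in $C^\infty(\R^{2n})$, in the same iterated limit, to the kernel of $A_1(P-z)^{-1}A_2$.
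\end{theo}

When all geodesics escape, the inner integral in \eqref{worldline} already converges pointwise.

\begin{theo}\label{thmK}
Suppose that Assumption B holds and $\chi$ is admissible. Then $e^{-itP}$ has a smooth kernel $K(t,x,y)$ for $t>0$. For every $T>0$, $k\in\mathbb N$ and compact $Z\subset\R^{2n}$ there are $C,N$ such that
\[
\|K_\Delta-K(t,\cdot,\cdot)\|_{C^k(Z)}\le C\,t^{-N}|\Delta|
\]
for all partitions $\Delta$ of $t\in(0,T]$ with $|\Delta|\le1$.
\end{theo}

We make three remarks. First, the cutoff is not Lorentz invariant, but the limits do not depend on it. It keeps each segment away from conjugate points, where $D$ is infinite. The whole path is unrestricted, so the theorems hold on and beyond caustics. In particular, Theorem \ref{thmK} extends Fujiwara's convergence of kernels to all non-trapping asymptotically Euclidean Riemannian metrics. Some escape condition is needed there, since a unitary operator on a compact manifold cannot have a continuous kernel.

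Second, we prove \eqref{worldline} for every $\operatorname{Im}z>0$. The last step $z\to-m^2/2+i0$ no longer involves paths, and we do not treat it. It is the limiting absorption principle. That principle, and the identification of its limit with the Feynman propagator, are proved in weighted spaces in \cite{DS18} for static spacetimes and in \cite{Va20,Ta21} for asymptotically Minkowski ones, under the hypotheses stated there.

Third, the properties of the limiting operators that we obtain along the way are known in many cases. See \cite{CKS95,Do96,Ch02,KPRV05} for well-posedness and smoothing, and \cite{DaW20,WZ22} for the wave front set of the resolvent. The new assertions concern the path integrals.

\subsection{Outline of the proof}

Like \cite{Fu21,Ic20}, and in the spirit of Chernoff \cite{Ch68}, we deduce convergence from stability and consistency. For Theorem \ref{thmL2} we sharpen the $E^*E$ computation of \cite{Fu21} to $\|E(\tau)\|\le1+O(\tau^2)$. The constant in this bound then disappears in the limit, which lets the cutoff exhaust $M$.

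Pointwise convergence requires control of singularities through an unbounded number of steps. Powers of $P$ do not provide it, because $P$ is not elliptic. We use three ingredients.
\begin{itemize}
\item \emph{Factorization.} We have $E(\tau)=e^{-i\tau P}B(\tau)$, where $B(\tau)$ is a pseudodifferential operator which absorbs frequencies of order $1/\tau$.
\item \emph{Weighted stability.} Both factors have norm $1+O(\tau)$ in every Sobolev space whose weight decreases along the geodesic flow. Our weights adapt Doi's escape function \cite{Do96} and the usual variable order functions of microlocal analysis.
\item \emph{Absorption.} The norm lost in $B(\tau)$ controls $[P,B(\tau)]$. As a result $\partial_t+iP$ acts on $E(t/L)^L$ with order $3/2$ instead of $2$, uniformly in $L$. This permits integration by parts in proper time away from the light cone.
\end{itemize}

Section \ref{s2} states the stability and the consistency and derives Theorems \ref{thmL2} and \ref{thmK}. Section \ref{s3} contains the classical mechanics and Section \ref{s4} the weighted energy estimates. The stability and the consistency are proved in Section \ref{s5}, and Theorem \ref{thmG} in Section \ref{s6}.

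\section{Reduction to stability and consistency}\label{s2}

\subsection{General manifolds}

\begin{theo}\label{general}
Let $\chi\in C_c^\infty(\mathcal N;[0,1])$ and $0<\tau\le1$.
\begin{enumerate}
\item (Stability) $\|E(\tau)\|_{L^2\to L^2}\le e^{C\tau^2}$, where $C$ depends on $\chi$.
\item (Consistency) If $v\in C_c^\infty(M)$ and $\chi=1$ near $\diag(\supp v)$, then $\|E(\tau)v-v+i\tau Pv\|_{L^2}=O(\tau^2)$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem \ref{thmL2} and Corollary \ref{corL2}]
For every $\chi$ we have $\|\mathcal E(\Delta)\|\le e^{Ct|\Delta|}$, which is at most $2$ when the mesh is small. So we may assume $u\in\operatorname{Dom}P^2$. Then $u(s)=e^{-isP}u$ is of class $C^1$ in the graph norm of $P$. Since $C_c^\infty$ is a core, for any $\varepsilon'>0$ there is a polynomial $v(s)$ with coefficients in $C_c^\infty(M)$ such that
\[
\|v(s)-u(s)\|\le\varepsilon',\qquad\|(\partial_s+iP)v(s)\|\le\varepsilon'\qquad(0\le s\le T).
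\]
Let $Z$ be the union of the supports of its coefficients. Consistency gives $\|E(\tau)v(s)-v(s+\tau)\|\le\varepsilon'\tau+C\tau^2$. Summing over the partition, we obtain
\[
\|\mathcal E(\Delta)u-u(t)\|\le e^{CT|\Delta|}\bigl((1+T)\varepsilon'+CT|\Delta|\bigr)+\varepsilon' .
\]
This proves the theorem.

For the corollary, take $\tau$ so small that $C\tau\le\operatorname{Im}z/2$. The terms with $L\tau>T$ then contribute $O(e^{-T\operatorname{Im}z/2})$, with a constant independent of $\chi$. By the theorem, the remaining terms approximate a Riemann sum for $i\int_0^Te^{itz}e^{-itP}u\,dt$. It remains to take $T$ large.
\end{proof}

\subsection{Weighted spaces}

In this subsection we make Assumption A. We identify $L^2(\vol_g)$ with $L^2(dx)$ through multiplication by $|\det g|^{1/4}$. Then $P=\Op(p)+V_1$, where $\Op$ is the Weyl quantization and $V_1\in C_b^\infty$ is real. We write $S^k$ for the class $S^k_{1,0}$ with bounds uniform in $x$, and $H^\infty=\bigcap_k H^k(\R^n)$. The notation $a\asymp b$ means that $a/b$ is bounded above and below by positive constants.

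\begin{defi}
A \emph{weight} is a function $w=e^\ell$ on $\R^{2n}$, with $\ell$ real, such that $|\partial_x^\alpha\partial_\xi^\beta\ell|\le C_{\alpha\beta}\jb\xi^{-|\beta|}\log(2+|\xi|)$ for all $\alpha,\beta$. A \emph{Lyapunov family} is a family $w_s=e^{\ell_s}$, $0\le s\le T$, such that for all $j,\alpha,\beta$
\[
|\partial_s^j\partial_x^\alpha\partial_\xi^\beta\ell_s|\le C_{j\alpha\beta}\jb\xi^{j-|\beta|}\log(2+|\xi|),\qquad(\partial_s+X)\ell_s\le C\jb\xi^{-1}.
\]
If it does not depend on $s$, we call it a \emph{Lyapunov weight}.
\end{defi}

Products of Lyapunov families are Lyapunov families. A weight lies between two powers of $\jb\xi$. We fix $k_0$ with $w\ge c\jb\xi^{1-k_0}$, the same for all members of a family, and put
\[
\|u\|_w^2=\|\Op(w)u\|_{L^2}^2+\|u\|_{H^{-k_0}}^2,\qquad u\in H^\infty .
\]

\begin{lemm}\label{norms}
Let $w,w'$ be weights.
\begin{enumerate}
\item If $a\in S^k$ and $\jb\xi^kw'\le Cw$, then $\|\Op(a)u\|_{w'}\le C'\|u\|_w$. In particular, comparable weights give equivalent norms, and $w\asymp\jb\xi^k$ gives the norm of $H^k$.
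\item Let $A\in\Op S^0$ be compactly supported and $\lambda\ge1$. If $w'\le\lambda w$ on a fixed conic neighborhood of $\WF(A)$, then $\|Au\|_{w'}\le C\lambda\|u\|_w$.
\end{enumerate}
The constants are uniform when $w,w'$ satisfy the defining bounds uniformly.
\end{lemm}

\begin{prop}\label{weights}
\begin{enumerate}
\item For each $k\in\R$ there is a Lyapunov weight $w^{(k)}\asymp\jb\xi^k$.
\item Let $\zeta_1,\zeta_2\in T^*\R^n\setminus0$ with $p(\zeta_1)=0$. Suppose that $\{\varphi_s(\zeta_2)\mid s\ge0\}$ does not meet the ray through $\zeta_1$. Then there are conic neighborhoods $\Omega_j$ of $\zeta_j$ such that, for every $l>0$, some Lyapunov weight satisfies $w\ge c\jb\xi^l$ on $\Omega_1$ and $w\le C\jb\xi^{-l}$ on $\Omega_2$.
\item Under Assumption B, for all $N,T>0$ there is a Lyapunov family $\tilde w_s$ on $[0,T]$ such that $\tilde w_s\asymp(1+s\jb\xi)^N$ for $x$ in any compact set.
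\end{enumerate}
\end{prop}

\begin{theo}\label{weighted}
The operator $P$ is essentially self-adjoint on $C_c^\infty(\R^n)$, and $U(t)=e^{-itP}$ preserves every $H^k$. Let $\chi$ be admissible, $w_s$ a Lyapunov family, $0\le s<s+\tau\le T$, $\tau\le1$ and $u\in H^\infty$.
\begin{enumerate}
\item (Stability) Both $\|U(\tau)u\|_{w_{s+\tau}}$ and $\|E(\tau)u\|_{w_{s+\tau}}$ are at most $e^{C\tau}\|u\|_{w_s}$.
\item (Consistency) $\|(E(\tau)-U(\tau))u\|_{w_{s+\tau}}\le C\tau^2\|u\|_{\jb\xi^2w_s}$.
\end{enumerate}
\end{theo}

Lemma \ref{norms}, Proposition \ref{weights} and Theorem \ref{weighted} are proved in Sections \ref{s3}--\ref{s5}. Put $s_j=t_1+\dots+t_j$ and write
\[
\mathcal E(\Delta)-U(t)=\sum_{j=1}^LE(t_L)\cdots E(t_{j+1})\bigl(E(t_j)-U(t_j)\bigr)U(s_{j-1}).
\]
The family $w^{(2)}w_s\asymp\jb\xi^2w_s$ is also a Lyapunov family. Hence Theorem \ref{weighted} gives, for $t\le T$ and $|\Delta|\le1$,
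\begin{equation}\label{telescope}
\|\mathcal E(\Delta)u\|_{w_t}\le C\|u\|_{w_0},\qquad\|(\mathcal E(\Delta)-U(t))u\|_{w_t}\le Ct|\Delta|\,\|u\|_{\jb\xi^2w_0}.
\end{equation}
Taking $w_s=w^{(k)}$, we see that $\mathcal E(\Delta)\to U(t)$ strongly in every $H^k$.

\begin{proof}[Proof of Theorem \ref{thmK}]
Let $\psi\in C_c^\infty(\R^n)$ and $l>k+n/2$. Take $w_s=w^{(-l-2)}\tilde w_s$ with $N=2l+2$. Over a neighborhood of $\supp\psi$ we have
\[
\jb\xi^2w_0\le C\jb\xi^{-l},\qquad\jb\xi^l\le Ct^{-N}w_t .
\]
By \eqref{telescope} and Lemma \ref{norms},
\[
\|\psi(\mathcal E(\Delta)-U(t))\psi\|_{H^{-l}\to H^l}\le Ct^{1-N}|\Delta| .
\]
By the Sobolev embedding, this norm dominates the $C^k$ norm of the kernel. Since $K_\Delta$ is smooth and $k$ is arbitrary, $K(t,\cdot,\cdot)$ is smooth. Smoothness in $t$ follows from the Schr\"odinger equation.
\end{proof}

\section{Classical mechanics}\label{s3}

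\subsection{The world function}

On any $(M,g)$, let $\gamma(r)=\exp_yrv$ and $x=\gamma(1)$. The first variation formula gives
\begin{equation}\label{firstvar}
d_y\sigma(x,y)=-g(v,\cdot),\qquad d_x\sigma(x,y)=g(\dot\gamma(1),\cdot).
\end{equation}
Thus $x\mapsto d_y\sigma(x,y)$ is an embedding which vanishes only at $x=y$, and $D>0$. The map $y\mapsto d_x\sigma(x,y)$ is injective, because $y=\exp_x(-\dot\gamma(1))$.

Near the diagonal $\sigma$ is symmetric. In orthonormal normal coordinates $y=\exp_xv$ we have $\vol_g=J(v)\,dv$, and \eqref{firstvar} yields
\begin{equation}\label{vanvleck}
D=J^{-1},\qquad J(v)=1-\tfrac16\operatorname{Ric}(v,v)+O(|v|^3).
\end{equation}

\subsection{Construction of the weights}

We make Assumption A and put $\rho=\jb x$.

\begin{lemm}\label{freq}
There are $\nu_\pm\in S^1_{\rm hom}$ with $\nu_\pm\ge|\xi|$ and $\pm X\nu_\pm\ge0$ everywhere.
\end{lemm}

\begin{proof}
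Let $F$ be smooth and nondecreasing, with $F(r)=1$ for $r\le1/2$ and $F(r)=r$ for $r\ge2$. Set
\[
\nu_-=C|p|^{1/2}F(\epsilon\nu/|p|^{1/2}),
\]
which equals $C\epsilon\nu$ near $p=0$. Since $Xp=0$, we have $X\nu_-=C\epsilon F'\,X\nu$. For small $\epsilon$, the factor $F'$ vanishes outside $\{|p|\le c|\xi|^2\}$. Hence $X\nu_-\le0$, and $\nu_-\geq|\xi|$ for large $C$. Finally put $\nu_+(x,\xi)=\nu_-(x,-\xi)$.
\end{proof}

Consequently $|\xi(s)|\asymp|\xi(0)|$ along all geodesics, and the flow is complete.

We next recall Doi's construction. Since $|X\rho|\le C|\xi|$, there is $\epsilon>0$ such that, for every constant $r_0$,
\begin{equation}\label{ratio}
X\Bigl(\frac{\vartheta+r_0}{\rho}\Bigr)\ge\frac{c|\xi|}{2\rho}\qquad\text{where }X\vartheta\ge c|\xi|\text{ and }|\vartheta+r_0|\le3\epsilon\rho .
\end{equation}
Let $\omega=\vartheta/\rho$. Choose smooth, odd, nondecreasing functions $\theta_1,\theta_2$ such that
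\begin{itemize}
\item $\theta_1=0$ on $[0,\epsilon]$ and $\theta_1=1$ on $[2\epsilon,\infty)$;
\item $\theta_2(r)=r$ on $[0,2\epsilon]$ and $\theta_2$ is constant on $[3\epsilon,\infty)$.
\end{itemize}
For a function $\lambda\ge0$ which is smooth on $\{\vartheta\ne0\}$, set $\Lambda=\theta_1(\omega)\lambda+\theta_2(\omega)$. By \eqref{ratio}, wherever $X\vartheta\ge c|\xi|$ we have
\begin{equation}\label{doi}
X\Lambda\ge\frac{c|\xi|}{2\rho}\,\mathbf 1_{\{|\omega|\le2\epsilon\}}+\theta_1(\omega)X\lambda .
\end{equation}
Note that $|\vartheta|\asymp\rho$ on the support of $\theta_1(\omega)$.

\begin{proof}[Proof of Proposition \ref{weights}]
We define $\ell=\log w$ for $|\xi|\ge1$. We then multiply it by a function of $\xi$ equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$. The required bounds are automatic for $|\xi|\le2$.

1. Take $\ell=k\log\nu_-$ for $k\ge0$, and $\ell=k\log\nu_+$ for $k<0$.

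2. We construct $q\in S^0_{\rm hom}$ such that $q\ge0$, $Xq\le0$, $q(\zeta_1)>0$ and $q=0$ near $\zeta_2$. Then $\ell=k\,q\log\nu_-$ defines a Lyapunov weight for every $k>0$. For large $k$, its product with $w^{(-l)}$ has the required properties.

Choose $r_0$ with $\vartheta+r_0>0$ at $\zeta_1$ and $\zeta_2$, and put
\[
q_0=F_1\Bigl(\frac{\vartheta+r_0}\rho\Bigr)\,F_2\Bigl(\frac{|p|}{\nu_-^2}\Bigr).
\]
Here $F_1,F_2\ge0$ are smooth and nonincreasing. The function $F_1$ vanishes on $[0,\infty)$, is constant on $(-\infty,-\epsilon]$, and has $F_1'<0$ on $(-\epsilon,0)$. The function $F_2$ equals $1$ near $0$ and is chosen so that $q_0$ is supported in $\{|p|\le c|\xi|^2\}$. By \eqref{ratio} and Lemma \ref{freq}, $Xq_0\le0$. Also $q_0=0$ near $\zeta_2$.

Along the backward orbit of $\zeta_1$ we have $\vartheta\to-\infty$. So this orbit contains a point $\zeta_3$ with $Xq_0(\zeta_3)<0$. In the cosphere bundle, the segment from $\zeta_3$ to $\zeta_1$ is embedded, because $\vartheta$ increases along it, and it misses $\zeta_2$. Take a thin flow box around this segment, slightly longer than it and avoiding $\zeta_2$. In the box choose a compactly supported $q_1\ge0$ with $q_1(\zeta_1)>0$ which increases along the flow only in a small compact neighborhood of $\zeta_3$ where $Xq_0<0$. Then $q=q_1+Cq_0$ works for large $C$.

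3. On $\{\pm\vartheta>0\}$ take
\[
\lambda=\log(1+|\vartheta|)-\log(1+|\vartheta|/\nu_\pm^2).
\]
For $|\xi|\ge1$ we have $0\le\lambda\le\min\{\log(1+|\vartheta|),\,2\log\nu_\pm\}$. The function $\lambda$ increases with $\nu_\pm$, and $\theta_1(\omega)X\nu_\pm\ge0$ on $\{\pm\vartheta>0\}$. Its derivative in $|\vartheta|$ is nonnegative and is at least $(1+|\vartheta|)^{-1}-|\xi|^{-2}$. Hence \eqref{doi} gives
\[
X\Lambda\ge c'|\xi|/\rho-C/|\xi| .
\]
On the other hand, $X\nu_-\le0$ implies
\[
(\partial_s+X)\log(1+s\nu_-/\rho)\le\nu_-/\rho+|X\rho|/\rho\le C|\xi|/\rho .
\]
Therefore $\ell_s=N\log(1+s\nu_-/\rho)-C_1\Lambda$ satisfies $(\partial_s+X)\ell_s\le C/|\xi|$ when $C_1$ is large.

On the support of $\theta_1(\omega)$, the derivatives of positive order of $\lambda$ obey the bounds of $S^0$. This gives the symbol estimates for $\ell_s$. Finally, $\Lambda$ is bounded when $x$ stays in a compact set.
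\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Proposition \ref{examples}]
1. Let $Y$ be the complete vector field induced by $|\xi|^{-1}X$ on the cosphere bundle. Let $\Sigma$ be the null set in the first case and the whole cosphere bundle in the second. The function $\vartheta_0=x\cdot g_0^{-1}\xi/|\xi|$ satisfies
\[
Y\vartheta_0=|g_0^{-1}\xi|^2/|\xi|^2+O(\rho^{-\mu}).
\]
So $Y\vartheta_0+\psi\ge2c$ for some $c>0$ and some $0\le\psi\in C_c^\infty(\R^n)$.

The averages $T^{-1}\int_0^T\psi\circ e^{rY}dr$ tend to zero uniformly on $\Sigma$. Otherwise a vague limit of orbit averages would be a nonzero finite invariant measure on $\Sigma$, and Poincar\'e recurrence would give a geodesic not tending to infinity. Fix $T$ such that the averages are at most $c$ on $\Sigma$, and set
\[
\vartheta=\vartheta_0-\int_0^T(1-r/T)\,\psi\circ e^{rY}\,dr .
\]
The correction is compactly supported, and $Y\vartheta=Y\vartheta_0+\psi-T^{-1}\int_0^T\psi\circ e^{rY}dr$. This is at least $c$ on $\Sigma$ and outside a compact set. After decreasing $c$ we obtain the required inequality for $\vartheta$.

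Now apply \eqref{doi} with $\lambda=1-(1+|\vartheta|)^{-\mu}$. We get $\Lambda\in S^0_{\rm hom}$ with $X\Lambda\ge c'|\xi|\rho^{-1-\mu}$ wherever $X\vartheta\ge c|\xi|$. Since $X\log|\xi|=O(|\xi|\rho^{-1-\mu})$, we can take $\nu=|\xi|e^{-C\Lambda}$.

2. The vectors $\partial_{x_1}$ and $\operatorname{grad}x_1$ are uniformly timelike and oppositely oriented. Hence $-\xi_1\,Xx_1\ge c|\xi|^2$ in a uniform conic neighborhood of $\{p=0\}$. There $|\xi_1|\asymp|\xi|$ and $X\xi_1=O(\jb{x_1}^{-1-\mu}|\xi|^2)$. In this neighborhood take
\[
\vartheta=-x_1\sgn\xi_1,\qquad\nu=|\xi_1|\exp\Bigl(-C\int_0^\vartheta\jb r^{-1-\mu}dr\Bigr),
\]
and extend both by means of a cutoff in $\xi_1/|\xi|$.

3. The function $\nu=(C|\xi'|^2-p)^{1/2}$ is conserved. For $\vartheta=(x'\cdot\xi'-\epsilon x_1\xi_1)/\nu$ we find
\[
\nu X\vartheta=a^{-2}|\xi'|^2+\epsilon\xi_1^2-\epsilon x_1a'a^{-3}|\xi'|^2 .
\]
This is at least $c|\xi|^2$ for small $\epsilon$.
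\end{proof}

\section{Estimates for pseudodifferential operators}\label{s4}

\subsection{Weighted calculus}

We use the Weyl calculus \cite[Sections 18.4--18.6]{Ho3} for the metric
\[
\mathsf G=\jb\xi^{1/5}dx^2+\jb\xi^{-9/5}d\xi^2,
\]
whose Planck function is $h=\jb\xi^{-4/5}$. We write $S(m)=S(m,\mathsf G)$.

Every weight $w$ is an order function for $\mathsf G$, and $w\in S(w)$. Indeed, $\log w$ has bounded oscillation on small $\mathsf G$-balls. If $(x',\xi')$ lies outside such a ball centered at $(x,\xi)$, then $\jb\xi$ and $\jb{\xi'}$ are both bounded by a power of the distance between the two points in the symplectically dual metric. So $w$ is temperate.

For $a_j\in S(m_j)$, the $k$th term in the expansion of $a_1\#a_2$ lies in $S(m_1m_2h^k)$. It is symmetric in $a_1,a_2$ for even $k$ and antisymmetric for odd $k$. Thus
\begin{equation}\label{weyl}
\begin{aligned}
a_1\#a_2+a_2\#a_1-2a_1a_2&\in S(m_1m_2h^2),\\
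i(a_1\#a_2-a_2\#a_1)-\{a_1,a_2\}&\in S(m_1m_2h^3),\\
a_1\#a_2\#a_1-a_1^2a_2&\in S(m_1^2m_2h^2).
\end{aligned}
\end{equation}
Symbols in $S(1)$ give bounded operators on $L^2$. The Fefferman--Phong inequality \cite[Theorem 18.6.8]{Ho3} states that $0\le a\in S(h^{-2})$ implies $\Op(a)\ge-C$. All constants depend on finitely many seminorms.

\begin{proof}[Proof of Lemma \ref{norms}]
Finitely many steps of the parametrix construction write any $a\in S(w)$ as $a'\#w+r$, with $a'\in S(1)$ and $r\in S(\jb\xi^{-k_0})$. Similarly, $a\in S(w^2)$ equals $w\#a'\#w+r$ with $r\in S(\jb\xi^{-2k_0})$. Hence
\begin{equation}\label{elliptic}
\|\Op(a)u\|\le C\|u\|_w\ \ (a\in S(w)),\qquad|\jb{\Op(a)u,u}|\le C\|u\|_w^2\ \ (a\in S(w^2)).
\end{equation}
Part 1 follows by composition. For part 2, let $a$ be the symbol of $A$ and expand $w'\#a$. Each term is rapidly decreasing outside the given neighborhood, and a remainder of high order lies in $S(w)$. So $\lambda^{-1}w'\#a$ is bounded in $S(w)$. The Sobolev part of $\|Au\|_{w'}$ is treated in the same way.
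\end{proof}

\begin{lemm}\label{FP}
If $w$ is a weight and $r\in S(h^{-2})$ is real and bounded above, then $\jb{\Op(w^2r)u,u}\le C\|u\|_w^2$.
\end{lemm}

\begin{proof}
By \eqref{weyl}, $w^2r-w\#r\#w\in S(w^2)$. Apply \eqref{elliptic} to this difference and the Fefferman--Phong inequality to $\sup r-r$.
\end{proof}

\subsection{Energy estimate}

\begin{prop}\label{energy}
Under Assumption A, $P$ is essentially self-adjoint on $C_c^\infty$, and $U(t)$ preserves every $H^k$. For a Lyapunov family $w_s$,
\[
\|U(\tau)u\|_{w_{s+\tau}}\le e^{C\tau}\|u\|_{w_s}.
\]
For a Lyapunov weight $w$ and every $\varepsilon>0$,
\begin{equation}\label{subexp}
\|U(t)u\|_w\le C_\varepsilon e^{\varepsilon t}\|u\|_w\qquad(t\ge0).
\end{equation}
\end{prop}

\begin{proof}
Put $W=\Op(w_s)$, $w'=\jb\xi^{-1/5}w_s$ and $r=(\partial_s+X)\ell_s\in S(\jb\xi^{6/5})$. Since $\jb\xi^2h^3=\jb\xi^{-2/5}$, \eqref{weyl} gives
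\[
\partial_sW+i[P,W]\in\Op(w_sr)+\Op S(\jb\xi^{-2/5}w_s).
\]
Let $v\in C^1([0,T];H^\infty)$ and $v'=(\partial_s+iP)v$. Using \eqref{weyl} again, we find
\[
\frac d{ds}\|Wv\|^2=\jb{\Op(2w_s^2r+a)v,v}+2\operatorname{Re}\jb{Wv',Wv},\qquad a\in S(w'^2).
\]
The symbol $\jb\xi^{2/5}r$ lies in $S(h^{-2})$ and is bounded above. Lemma \ref{FP} for the weight $w'$ yields
\begin{equation}\label{diffineq}
\frac d{ds}\|Wv\|^2\le C\|v\|_{w'}^2+2\|Wv'\|\,\|Wv\| .
\end{equation}
The derivative of $\|v\|^2_{H^{-k_0}}$ is at most $C\|v\|^2_{H^{1/2-k_0}}+2\|v'\|_{H^{-k_0}}\|v\|_{H^{-k_0}}$. Therefore
\begin{equation}\label{apriori}
\|v(s+\tau)\|_{w_{s+\tau}}\le e^{C\tau}\Bigl(\|v(s)\|_{w_s}+\int_s^{s+\tau}\|v'(s')\|_{w_{s'}}ds'\Bigr).
\end{equation}

With $w_s=w^{(k)}$ this is an a priori estimate in each $H^k$. As $P$ is real, complex conjugation gives the same estimate backward in time. The usual duality argument (see the proof of \cite[Theorem 23.1.2]{Ho3}) now shows that $(\partial_s+iP)v=0$, $v(0)=u\in H^\infty$, has a unique solution in $C^\infty(\R;H^\infty)$. The solutions define a unitary group which leaves $H^\infty$ invariant. So $P$ is essentially self-adjoint on $H^\infty$ \cite[Theorem VIII.10]{RS}, and hence on $C_c^\infty$, which is dense in $H^2$. The first inequality of the proposition is \eqref{apriori}.

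Now let $w$ be independent of $s$. Split $w'$ into parts supported in $|\xi|\le2r_1$ and $|\xi|\ge r_1$. The second part is $O(r_1^{-1/5})$ in $S(w)$. By \eqref{elliptic} and \eqref{diffineq}, for $v=U(t)u$ and any $k$,
\[
\frac d{dt}\|Wv\|^2\le\varepsilon\|Wv\|^2+C_{\varepsilon,k}\|v\|_{H^{-k}}^2 .
\]
Take $w=w^{(l)}$ with $l\ge0$, and $k=0$. This gives $\|U(t)\|_{H^l\to H^l}\le C_\varepsilon e^{\varepsilon|t|}$, and by duality the bound holds for all real $l$. For a general Lyapunov weight, the choice $k=k_0$ then gives \eqref{subexp}.
\end{proof}

\section{Proof of stability and consistency}\label{s5}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}[Proof of stability]
We regard $E(\tau)$ as acting on half-densities. Let $Z$ be the projection of $\supp\chi$ to the second factor. The kernel $k_\tau(y,y')$ of $E(\tau)^*E(\tau)$ is supported in $Z\times Z$. It is an integral in $x$ with phase $(\sigma(x,y')-\sigma(x,y))/\tau$. For $y\ne y'$ this phase has no critical point, by \eqref{firstvar}. So $k_\tau=O(\tau^\infty)$ away from the diagonal.

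Let $y,y'$ lie in a small coordinate ball. Then
\[
\sigma(x,y')-\sigma(x,y)=(y-y')\cdot\eta,\qquad\eta=-\int_0^1\partial_y\sigma(x,y'+r(y-y'))\,dr .
\]
For $y=y'$ the map $x\mapsto\eta$ is an embedding. If the ball is small, it remains one on a neighborhood of the compact set over which we integrate. Changing variables gives
\[
k_\tau(y,y')=\frac1{(2\pi\tau)^n}\int e^{i(y-y')\cdot\eta/\tau}\,a(y,y',\eta)\,e^{i\tau(\bar V(x,y)-\bar V(x,y'))}\,d\eta ,
\]
where
\[
a=\chi(x,y)\chi(x,y')\,\frac{|\det\partial_x\partial_y\sigma(x,y)|^{1/2}\,|\det\partial_x\partial_y\sigma(x,y')|^{1/2}}{|\det\partial_x\eta|}.
\]
Integration by parts in $\eta$ shows that $|k_\tau|\le C\tau^{-n}(1+d(y,y')/\tau)^{-n-3}$, where $d$ is an auxiliary Riemannian distance.

The function $a$ is symmetric in $y,y'$, and $a(y,y,\eta)=\chi(x,y)^2\le1$. Put $\bar y=(y+y')/2$. By the symmetry, the whole amplitude differs from $a(\bar y,\bar y,\eta)$ by $O(|y-y'|^2+\tau|y-y'|)$, and so do its $\eta$-derivatives. After integration by parts, Schur's test shows that this difference contributes an operator of norm $O(\tau^2)$. What remains is the semiclassical Weyl quantization of a real symbol which is at most $1$. By the Fefferman--Phong inequality for the metric $dx^2+\tau^2d\xi^2$, it is at most $1+C\tau^2$. Thus, for real $\psi$ compactly supported in the ball,
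\[
\|E(\tau)\psi u\|^2\le\|\psi u\|^2+C\tau^2\|u\|^2 .
\]

Choose finitely many such $\psi_j$ with $\sum\psi_j^2\le1$ and $\sum\psi_j^2=1$ on $Z$. The kernel of $E^*E-\sum\psi_jE^*E\psi_j$ is $\frac12\sum_j(\psi_j(y)-\psi_j(y'))^2k_\tau(y,y')$. By Schur's test this operator is $O(\tau^2)$. Summing over $j$ gives $\|E(\tau)\|^2\le1+C\tau^2$.
\end{proof}

\begin{proof}[Proof of consistency]
The function $E(\tau)v$ is supported in a fixed compact set. By \eqref{firstvar}, the only critical point of $y\mapsto\sigma(x,y)$ is $y=x$. We apply the stationary phase method there, uniformly in $x$. If $x\notin\supp v$, all terms vanish. Otherwise $\chi=1$ near $(x,x)$. In normal coordinates centered at $x$ the amplitude is $J^{1/2}e^{-i\tau\bar V}v$, by \eqref{vanvleck}. Hence
\begin{align*}
E(\tau)v(x)&=v(x)-i\tau V(x)v(x)+\frac{i\tau}2g^{jk}(0)\,\partial_j\partial_k(J^{1/2}v)(0)+O(\tau^2)\\
&=v(x)-i\tau V(x)v(x)+\frac{i\tau}2\Bigl(\Box_gv-\frac R6v\Bigr)(x)+O(\tau^2).
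\end{align*}
The last expression is $v(x)-i\tau Pv(x)+O(\tau^2)$.
\end{proof}

\subsection{Factorization of the short-time approximate solution}

From now on we make Assumption A. We call a family $Q(\tau)$, $0<\tau\le1$, \emph{negligible} if $\|\partial_\tau^jQ(\tau)\|_{H^{-k}\to H^k}=O(\tau^k)$ for all $j,k\in\mathbb N_0$. Put
\[
\chi_0(x,\eta)=\chi(\exp_x(g(x)^{-1}\eta),x)
\]
for small $|\eta|$, extend it by zero, and let $\chi_\tau(x,\xi)=\chi_0(x,\tau\xi)$ for $\tau>0$.

\begin{prop}\label{factor}
There is $\delta_0>0$ such that, for every admissible $\chi$ and $0<\tau\le1$,
\[
E(\tau)=U(\tau)B(\tau),\qquad B(\tau)=\Op(b_\tau)+Q(\tau).
\]
Here $Q$ is negligible and $b_\tau$ is smooth in $\tau\in[0,1]$. Moreover, the following families are bounded in the indicated classes, for all $j\ge0$:
\[
\partial_\tau^jb_\tau\in S^j,\qquad\frac{b_\tau-\chi_\tau}\tau\in S^0,\qquad\frac{1-\chi_\tau}\tau\in S^1,\qquad\frac{b_\tau-1}{\tau^2}\in S^2 .
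\]
\end{prop}

\begin{proof}
\textbf{Step 1.} For small $\delta_1$, $|\eta|\le\delta_1$ and $0\le r\le1$, the map $y\mapsto\exp_y(rg(y)^{-1}\eta)$ is a diffeomorphism of $\R^n$ which is $C^1$-close to the identity. So the problem
\[
\partial_r\phi+p(x,\partial_x\phi)=0,\qquad\phi(0,x,\eta)=x\cdot\eta
\]
has a solution with $\phi-x\cdot\eta\in C_b^\infty$. It satisfies $\partial_\eta^2\phi(1,x,\eta)=-g(x)^{-1}+O(|\eta|)$.

The WKB construction \cite[Chapter 10]{Zw12} gives an amplitude $a\sim\sum\tau^ja_j(r,x,\eta)$ in $C_b^\infty$, with $a|_{r=0}=1$ and $a_0=|\det\partial_x\partial_\eta\phi|^{1/2}$, such that
\[
(i\tau\partial_r-\tau^2P)(e^{i\phi/\tau}a)=e^{i\phi/\tau}\,O_{C_b^\infty}(\tau^\infty).
\]
Let $\tilde b(\tau,y,\eta)\in C_b^\infty$ be supported in $|\eta|\le\delta_1/2$. Define $\mathcal Y(r)$ by the kernel
\[
\frac1{(2\pi\tau)^n}\int e^{i(\phi(r,x,\eta)-y\cdot\eta)/\tau}\,a(r,x,\eta)\,\tilde b(\tau,y,\eta)\,d\eta .
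\]
The kernel of $(i\tau\partial_r-\tau^2P)\mathcal Y(r)$ and all its derivatives are $O(\tau^\infty\jb{x-y}^{-\infty})$, by integration by parts for large $|x-y|$. Duhamel's formula and Proposition \ref{energy} give
\[
\mathcal Y(1)=U(\tau)\mathcal Y(0)+O_{H^{-k}\to H^k}(\tau^\infty)\qquad\text{for all }k .
\]

\textbf{Step 2.} We choose $\tilde b$ so that $\mathcal Y(1)$ agrees with $E(\tau)$. At $r=1$ the phase is stationary in $\eta$ exactly when $x=\exp_y(g(y)^{-1}\eta)$. This determines $\eta=\eta(x,y)=-\partial_y\sigma$, and the critical value is $\sigma(x,y)$. Differentiating $\partial_\eta\phi(1,x,\eta(x,y))=y$ in $x$, we get
\[
|\det\partial_x\partial_y\sigma|=|\det\partial_x\partial_\eta\phi|\,/\,|\det\partial_\eta^2\phi| .
\]
By stationary phase, the kernel of $\mathcal Y(1)$ has the expansion
\[
\frac{c_0}{(2\pi\tau)^{n/2}}\,e^{i\sigma/\tau}\,|\det\partial_x\partial_y\sigma|^{1/2}\sum_{j\ge0}\tau^j(\mathcal L_j\tilde b)(\tau,y,\eta(x,y)).
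\]
Here $\mathcal L_0=1$, and the $\mathcal L_j$ are differential operators in $\eta$ with coefficients in $C_b^\infty$. The kernel of $E(\tau)$ has the same form, with the sum replaced by $\chi e^{-i\tau\bar V}$.

Fix $\delta_0$ so that $|x-y|\le\delta_0$ implies $|\eta(x,y)|\le\delta_1/4$. We can then solve recursively for the Taylor coefficients of $\tilde b$ in $\tau$. All of them are supported in $\supp\chi_0$, and the first is $\chi_0$. Borel's lemma gives a $\tilde b$ for which the kernel of $E(\tau)-\mathcal Y(1)$ and all its derivatives are $O(\tau^\infty\jb{x-y}^{-\infty})$.

Thus $Q(\tau)=U(-\tau)E(\tau)-\mathcal Y(0)$ is $O(\tau^\infty)$ from $H^{-k}$ to $H^k$ for all $k$. Each of its $\tau$-derivatives is bounded in these norms by a negative power of $\tau$. By interpolation in $\tau$, the derivatives are also $O(\tau^\infty)$. So $Q$ is negligible.

\textbf{Step 3.} The operator $\mathcal Y(0)$ is the semiclassical right quantization of $\tilde b$. Changing the quantization gives $\mathcal Y(0)=\Op(b_\tau)$ with $b_\tau(x,\xi)=b(\tau,x,\tau\xi)$. The symbol $b$ is smooth in $\tau\in[0,1]$, of class $C_b^\infty$ in $x$ and Schwartz in $\eta$, and $b(0,\cdot,\cdot)=\chi_0$.

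If $\beta(x,\eta)$ is $C_b^\infty$ in $x$ and Schwartz in $\eta$, then $\beta(x,\tau\xi)$ is bounded in $S^0$. This proves the first two bounds. The third follows from Taylor's formula in $\tau$, since $\chi_0(x,0)=1$.

For the fourth, let $v\in C_c^\infty$. In $E(\tau)v$ we may replace $\chi$ by a compactly supported cutoff. Theorem \ref{general} then gives $B(\tau)v=v+O(\tau^2)$ in $L^2$. Hence $b_\tau=1$ and $\partial_\tau b_\tau=0$ at $\tau=0$, and Taylor's formula applies again.
\end{proof}

\subsection{Proof of Theorem \ref{weighted}}

\begin{lemm}\label{kick}
For every weight $w$,
\[
\|B(\tau)u\|_w^2=\|u\|_w^2-\jb{\Op(w^2(1-\chi_\tau^2))u,u}+O(\tau)\|u\|_w^2 .
\]
\end{lemm}

\begin{proof}
By Proposition \ref{factor} and Lemma \ref{norms}, we may replace $B(\tau)$ by $\Op(\chi_\tau)$. Write $\chi_\tau=1-\tau e$. Then $e$ is bounded in $S^1$, $\tau e$ in $S^0$, and so $\sqrt\tau e$ is bounded in $S^{1/2}$. The $H^{-k_0}$ part of the squared norm changes by $O(\tau)\|u\|_w^2$, because $w\ge c\jb\xi^{1-k_0}$.

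For the other part, let $a=w\#w\in w^2+S(w^2h^2)$. Then
\[
\chi_\tau\#a\#\chi_\tau-a=\tau\bigl(-e\#a-a\#e+(\sqrt\tau e)\#a\#(\sqrt\tau e)\bigr).
\]
By \eqref{weyl}, the right side equals $w^2(\chi_\tau^2-1)$ modulo $\tau S(w^2\jb\xi h^2)\subset\tau S(w^2)$. Now use \eqref{elliptic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
The assertions on $P$ and $U$ are contained in Proposition \ref{energy}. The symbol $(\chi_\tau^2-1)/\tau$ is nonpositive and bounded in $S^1$. Lemmas \ref{kick} and \ref{FP} therefore give $\|B(\tau)u\|_{w_s}\le e^{C\tau}\|u\|_{w_s}$. Since $E(\tau)=U(\tau)B(\tau)$, the stability follows.

Moreover $E(\tau)-U(\tau)=U(\tau)(B(\tau)-1)$. By Proposition \ref{factor} and Lemma \ref{norms}, $\|(B(\tau)-1)u\|_{w_s}\le C\tau^2\|u\|_{\jb\xi^2w_s}$. This proves the consistency.
\end{proof}

\section{The proper-time integral}\label{s6}

\subsection{Absorption}

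The commutator $i[P,B(\tau)]$ has principal symbol $X\chi_\tau$, which is bounded in $\tau S^2$. Adding up $L$ such terms directly would cost two derivatives, as many as $P$ itself. The next lemma saves half a derivative.

\begin{lemm}\label{absorb}
Let $l\in\R$, $0<\tau\le1$ and $L\tau\le T$. If $v_{j+1}=E(\tau)v_j+e_j$ in $H^\infty$ for $0\le j<L$, then
\[
\max_{j\le L}\|v_j\|_{H^l}+\sum_{j<L}\|\Op(X\chi_\tau)v_j\|_{H^{l-3/2}}\le C\Bigl(\|v_0\|_{H^l}+\sum_{j<L}\|e_j\|_{H^l}\Bigr),
\]
with $C$ independent of $\tau$ and $L$.
\end{lemm}

\begin{proof}
Let $w=w^{(l)}$ and $d=\tau^{-1}\jb\xi^{l-3/2}X\chi_\tau$. The symbol $d$ is bounded in $S^{l+1/2}$, so
\[
\tau^{-1}\|\Op(X\chi_\tau)v\|_{H^{l-3/2}}^2=\tau\jb{\Op(d^2)v,v}+O(\tau)\|v\|_{H^l}^2 .
\]
The function $1-\chi_0$ is nonnegative and has bounded second derivatives. Hence $|\nabla\chi_0|^2\le C(1-\chi_0)$. On the support of $X\chi_\tau$ we have $\jb\xi\asymp1/\tau$. It follows that
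\[
|X\chi_\tau|^2\le C\jb\xi^2(1-\chi_\tau),\qquad\tau d^2\le Cw^2(1-\chi_\tau^2).
\]
For small $c>0$, the symbol $c\,d^2/w^2-(1-\chi_\tau^2)/\tau$ is therefore nonpositive, and it is bounded in $S(\jb\xi)$. Lemmas \ref{kick} and \ref{FP}, together with Proposition \ref{energy}, give
\[
\|E(\tau)v\|_w^2+\frac c\tau\|\Op(X\chi_\tau)v\|_{H^{l-3/2}}^2\le e^{C\tau}\|v\|_w^2 .
\]

Suppose first that all $e_j$ vanish. Summing over $j$, we get $\max\|v_j\|_w\le C\|v_0\|_w$ and
\[
\sum_{j<L}\|\Op(X\chi_\tau)v_j\|_{H^{l-3/2}}^2\le C\tau\|v_0\|_w^2 .
\]
The claim follows from the Cauchy--Schwarz inequality and $L\tau\le T$. The general case is a superposition of such sequences, starting from $v_0$ and from each $e_j$.
\end{proof}

Put $\mathcal E_L(t)=E(t/L)^L$, $\mathcal E_L(0)=1$ and $\mathcal D=\partial_t+iP$. By Proposition \ref{factor}, $\mathcal E_L(t)u$ is smooth in $t\in[0,L]$ with values in $H^\infty$ whenever $u\in H^\infty$.

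\begin{prop}\label{timeder}
Let $k\in\mathbb N_0$, $l\in\R$ and $T>0$. Uniformly in $L\ge T$ and $0<t\le T$,
\[
\|\mathcal D^k\mathcal E_L(t)\|_{H^{l+3k/2}\to H^l}\le C .
\]
The operators $(\mathcal D^k\mathcal E_L)(0)$ form a bounded family in $\Op S^k$.
\end{prop}

\begin{proof}
With $\tau=t/L$, set
\[
u_j^{(k)}=U(j\tau)\,\partial_t^k\bigl(U(-j\tau)E(\tau)^ju\bigr).
\]
Then $u_L^{(k)}=\mathcal D^k\mathcal E_L(t)u$, and $u_0^{(k)}=0$ for $k\ge1$. We have
\[
U(-(j+1)\tau)E(\tau)^{j+1}=\bigl[U(-j\tau)B(\tau)U(j\tau)\bigr]\,U(-j\tau)E(\tau)^j .
\]
The Leibniz rule gives
\begin{equation}\label{recursion}
u_{j+1}^{(k)}=E(\tau)u_j^{(k)}+U(\tau)\sum_{a=1}^k\binom kaB_{j,a}\,u_j^{(k-a)},
\end{equation}
where $B_{j,a}=\bigl(L^{-1}\partial_\tau+i(j/L)\ad_P\bigr)^aB(\tau)$ and $\ad_P=[P,\cdot]$.

Each of $\partial_\tau$ and $\ad_P$ raises the order by one. Every term of $B_{j,a}$ containing $\partial_\tau$ carries a factor $L^{-1}$. In the remaining term we use $\ad_PB=\ad_P(B-1)$, where $b_\tau-1$ is bounded in $\tau S^1$ and $\tau\le T/L$. Thus
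\[
B_{j,a}\in L^{-1}\Op S^{a+1}\quad(a\ge2),\qquad B_{j,1}\in\frac jL\Op(X\chi_\tau)+L^{-1}\Op S^1 .
\]
These inclusions hold uniformly, up to negligible terms, which are $O(L^{-1})$ between all Sobolev spaces. Note that $a+1\le3a/2$ for $a\ge2$.

We prove by induction on $k$ that, for all $l$,
\[
\max_{j\le L}\|u_j^{(k)}\|_{H^l}+\sum_{j<L}\|\Op(X\chi_\tau)u_j^{(k)}\|_{H^{l-3/2}}\le C\|u\|_{H^{l+3k/2}} .
\]
For $k=0$ this is Lemma \ref{absorb}. For $k\ge1$, the sum over $j$ of the $H^l$ norms of the last term in \eqref{recursion} is at most
\[
C\sum_{j<L}\|\Op(X\chi_\tau)u_j^{(k-1)}\|_{H^l}+C\sum_{a=1}^k\max_j\|u_j^{(k-a)}\|_{H^{l+3a/2}} .
\]
By the induction hypothesis this is at most $C\|u\|_{H^{l+3k/2}}$, and Lemma \ref{absorb} completes the step.

At $t=0$ we have $E=U=B=1$ and $B_{j,a}\in L^{-1}\Op S^a$. So the last assertion follows from \eqref{recursion}, again by induction on $k$.
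\end{proof}

\subsection{Proof of Theorem \ref{thmG}}

\begin{proof}
Let $F_T(t)=if(t/T)e^{itz}$ and $G_T=\int_0^\infty F_T(t)U(t)\,dt$. By \eqref{telescope}, $G_{T,L}\to G_T$ strongly as $L\to\infty$. By the spectral theorem, $G_T\to(P-z)^{-1}$ as $T\to\infty$. By the Sobolev embedding and the Arzel\`a--Ascoli theorem, it suffices to prove, for every $l>0$,
\begin{equation}\label{goal}
\begin{aligned}
\sup_L\|A_1G_{T,L}A_2\|_{H^{-l}\to H^l}&<\infty\quad\text{for each }T,\\
\sup_{T\ge1}\|A_1G_TA_2\|_{H^{-l}\to H^l}&<\infty .
\end{aligned}
\end{equation}
The operators $G_{T,L}$ and $G_T$ are bounded on every $H^k$ with the same uniformity, by \eqref{telescope} and \eqref{subexp}. So smoothing terms in $A_1$ and $A_2$ are harmless. By a microlocal partition of unity we may assume that $\WF(A_j)$ lies in a small conic neighborhood of a point $\zeta_j$. Here no pair of points on the rays through $\zeta_1$ and $\zeta_2$ belongs to $\Gamma$. In particular the two rays are distinct.

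\textbf{Case 1: $p(\zeta_1)=0$.} Since $p$ is conserved, the forward orbit of $\zeta_2$ does not meet the ray through $\zeta_1$. Take $w$ from Proposition \ref{weights}, part 2. Lemma \ref{norms} and \eqref{telescope} give
\[
\|A_1\mathcal E_L(t)A_2u\|_{H^l}\le C\|\mathcal E_L(t)A_2u\|_w\le C\|A_2u\|_w\le C\|u\|_{H^{-l}}
\]
for $t$ in a bounded interval, uniformly in $L$. In the same way \eqref{subexp} gives $\|A_1U(t)A_2\|_{H^{-l}\to H^l}\le C_\varepsilon e^{\varepsilon t}$. Taking $\varepsilon<\operatorname{Im}z$ and integrating in $t$, we obtain \eqref{goal}.

\textbf{Case 2: $p(\zeta_1)\ne0$.} We may assume that $p\ne0$ on $\WF(A_1)$ and that $\WF(A_1)\cap\WF(A_2)=\varnothing$. For $F\in C_c^\infty([0,\infty))$ put $I_j(F)=\int_0^\infty F\,\mathcal D^j\mathcal E_L\,dt$. Integration by parts gives
\[
iP\,I_j(F)=I_{j+1}(F)+I_j(F')+F(0)\,(\mathcal D^j\mathcal E_L)(0).
\]
Iterating, we obtain
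\begin{equation}\label{ibp}
(iP)^kG_{T,L}=\sum_{j=0}^k\binom kjI_j(F_T^{(k-j)})+\mathcal P_{k,L}.
\end{equation}
By Proposition \ref{timeder}, the $\mathcal P_{k,L}$ form a bounded family in $\Op S^{2k}$, and the sum is bounded from $H^{-l}$ to $H^{-l-3k/2}$ uniformly in $L$.

By ellipticity, $A_1=A_1'(iP)^k$ modulo a compactly supported smoothing operator, where $A_1'\in\Op S^{-2k}$ and $\WF(A_1')\subset\WF(A_1)$. The operators $A_1'\mathcal P_{k,L}A_2$ are uniformly smoothing, because the wave front sets are disjoint. Hence $A_1G_{T,L}A_2$ is bounded from $H^{-l}$ to $H^{-l+k/2}$ uniformly in $L$. The choice $k\ge4l$ gives the first bound in \eqref{goal}.

For $G_T$ we have $\mathcal DU=0$. So the analogue of \eqref{ibp} consists of $\int_0^\infty F_T^{(k)}U\,dt$ and a polynomial in $P$ independent of $T$. By \eqref{subexp}, the integral is bounded on $H^{-l}$ uniformly in $T\ge1$. The same argument gives the second bound in \eqref{goal}.

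It remains to deduce the pointwise statement. Along null geodesics $\vartheta$ increases at a uniform rate, and $\vartheta$ is bounded over compact sets. So null geodesic segments with endpoints in a compact set and unit initial covector have bounded parameter length. It follows that the pairs $x\ne y$ not joined by a null geodesic form an open set. For such a pair, take $A_1$ and $A_2$ to be multiplications by cutoff functions supported near $x$ and $y$.
\end{proof}

\end{document}
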